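# Market impact and the limits of scale-free leadership in the networked minority game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous results for the minority game in which each player imitates her best neighbor on a substrate network. On a sparse random substrate of large mean degree $z$, the follower network obeys a $1/k$ in-degree law for all rankings of the players simultaneously, and hence for every memory and at every time. The range of validity, $\ln^2z\ll k\le z$, is optimal. Scale-free substrates behave differently. When players are ranked by their predictions and the memory is large, the followers do not inherit the degree exponent $\gamma$: in typical rounds their exponent is at least $\gamma+1$. The squared volatility is linear in the number of players for $\gamma>7/3$, even if the second degree moment diverges. For any connected community inside a large market we obtain the stationary law of the ranking exactly. On trees it leaves no power law at all.

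## I. Introduction

The minority game (MG) is a standard model of competition for a limited resource [1,2]. Players repeatedly choose one of two sides, and the less popular side wins. The inefficiency of the population is measured by the volatility $\sigma$ of the attendance. It is closely tied to market impact, the effect of a player's own action on the outcome [3].

Anghel *et al.* [4] placed the players on an Erdős–Rényi (ER) graph and let each of them follow her best neighbor. In their simulations the number of players with $k$ followers decays as $1/k$. Lee and Jeong [5] simulated many other substrates. They found that links usually raise the volatility, that hubs score poorly, and that the follower network remains scale-free, although it narrows as the memory grows. Clemson and Evans [6] fitted an initial power law with a cutoff proportional to the mean degree. Analytic work on a related strategy-sharing game has concentrated on small memory [7].

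The existing theory of the follower network is that of gradient networks [8], in which the points of the players are independent random numbers, unrelated to the substrate. This gives the $1/k$ law on ER graphs. On scale-free graphs it gives, numerically, the exponent of the substrate. In the game, however, points are not independent of the substrate, since a recommendation that many people follow tends to be wrong.

In this paper, we remove the independence assumption. On ER graphs it turns out to be unnecessary, because the $1/k$ law holds for every ranking (Theorem 3). On scale-free graphs it gives the wrong answer. We bound the long-run market impact of every player on an arbitrary substrate (Theorem 1). From this we deduce that the volatility is smaller, and the in-degree tail steeper, than independent points would imply (Theorems 2 and 4). Finally, we find the distribution that replaces the independent ranking when the community is a small part of the market (Theorem 5).

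## II. Rules of the game and substrate networks

An odd number $N$ of players occupy the nodes of an undirected graph $G$. Let $\mathcal N_i$ consist of $i$ and her neighbors, let $\delta_i=|\mathcal N_i|$, and let $\mathcal N(U)=\bigcup_{i\in U}\mathcal N_i$. The domination number $\Gamma$ is the smallest size of a set $U$ for which $\mathcal N(U)$ contains all players.

Each player holds $S$ strategies. These are tables of independent fair signs indexed by the $2^m$ histories, and we set $\alpha=2^m/N$. At the start of a round, player $j$ selects a strategy in view of the earlier rounds. She also selects a leader $\ell(j)$, a member of $\mathcal N_j$ with the most points. Ties may be broken in any way. Then every player $i$ reads a recommendation $a_i=\pm1$ from her table, and $j$ plays $a_{\ell(j)}$.

Let $n_i$ be the number of followers of $i$, possibly including herself, so that $n_i\le\delta_i$ and $\sum_in_i=N$. Let $L_k$ be the number of players with $n_i\ge k$. We define
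$$
D=\sum_in_ia_i,\qquad Q=\sum_in_i^2,\qquad \sigma^2=\tfrac14\langle D^2\rangle .
$$
The brackets denote the expected average over the first $T$ rounds. Thus $\sigma^2$ is the mean square deviation of the attendance from $N/2$. The sum $D$ is odd, and the winning side is $-\operatorname{sgn}D$.

Following Refs. [4,6], points count correct recommendations. Equivalently, they start from zero and obey
$$
u_i(t+1)=u_i(t)-\xi_i(t),\qquad \xi_i=a_i\operatorname{sgn}D. \tag{1}
$$
Reference [5] adopts the rules of Ref. [4] but describes the points as victories. Theorem 3 holds under either convention, with any kind of history. The other theorems use Eq. (1) and one of the following two versions of the game.

- With **random histories** [9], the history is drawn uniformly in each round, after strategies and leaders have been selected.
- In the **coin-toss game** [4], the $a_i(t)$ are independent fair signs. We assign it $\alpha=\infty$.

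The coin-toss game is also the large-memory limit of the game with real histories. Until a history recurs, every table entry that is read is a fresh fair sign, and so is every outcome. With a uniform initial history, two different windows of $m$ fair signs agree with probability $2^{-m}$. The two games can therefore be coupled to coincide for $T$ rounds, except with probability $T^22^{-m}$.

We call a substrate scale-free with exponent $\gamma>2$ if
$$
\#\{i:\delta_i\ge x\}\le C_0Nx^{1-\gamma}\qquad(x\ge1). \tag{2}
$$
The Barabási–Albert (BA) value is $\gamma=3$ [10]. The symbol $\lesssim$ hides constants that depend only on $C_0$ and $\gamma$. For any substrate, put
$$
M=\sum_i\delta_i^2,\qquad W(k)=\sum_{\delta_i>k}\delta_i,\qquad B(k)=\sum_i\min(\delta_i,k)^2 .
$$
Under Eq. (2), summation by parts gives $\sum_i\delta_i\lesssim N$, $W(k)\lesssim Nk^{2-\gamma}$ and $B(k)\lesssim Nb(k)$. Here $b(k)$ equals $1$, $\ln2k$ or $k^{3-\gamma}$ for $\gamma>3$, $\gamma=3$ or $\gamma<3$, respectively. A dominating set $U$ satisfies $N\le k|U|+W(k)$ for every $k$, so Eq. (2) also gives $\Gamma\gtrsim N$.

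For comparison, suppose that the points were independent and identically distributed, without ties. Player $j$ would follow each member of $\mathcal N_j$ with probability $1/\delta_j$. A hub $h$ with a fixed fraction of neighbors of bounded degree would then have of order $\delta_h$ followers on average. If all hubs are of this kind, the follower network inherits the exponent $\gamma$ and the mean of $Q$ is of order $M$.

## III. Market impact and volatility

For given follower numbers $n=(n_i)$, define the impact $I_i(n)=\mathbb E[a_i\operatorname{sgn}D]$, with the expectation taken over independent fair signs. We write $\kappa=\Gamma^{-1/2}$ and use $|\cdot|$ for the Euclidean norm.

**Lemma 1.** *For every follower network, $0\le I_i\le\kappa n_i$.*

*Proof.* Let $Y=D-n_ia_i$. Averaging over $a_i$ gives $I_i=\Pr(|Y|<n_i)$. Suppose that $n_i\ge1$. By parity, $Y$ can take at most $n_i$ values in this range. It is a signed sum of $L_1-1$ positive integers. By Erdős's Littlewood–Offord bound [11], each value has probability at most $2^{1-L_1}\binom{L_1-1}{\lfloor(L_1-1)/2\rfloor}\le L_1^{-1/2}$. The leaders form a dominating set, so $L_1\ge\Gamma$. ∎

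At finite memory the expected value of $\xi_i$ is instead $J_i=2^{-m}\sum_\mu a_i^\mu\operatorname{sgn}D^\mu$, where $\mu$ runs over the histories. The selected strategies and leaders depend on the tables, so we need an estimate that is uniform over all selections. Similar estimates are used in one-bit compressed sensing [12].

**Lemma 2.** *Let $\alpha\ge\ln(60S)$ and $\varepsilon_0=6\sqrt{\ln(60S)/\alpha}$. With probability at least $1-2\cdot3^{-N}$ over the tables, every selection of strategies and every $n$ satisfy*
$$
|J-I|\le\varepsilon_0,\qquad 2^{-m}\sum_\mu(D^\mu)^2\le6Q. \tag{3}
$$

*Proof.* There are at most $(4S)^N$ selections and vectors $n$. Fix one of them and a unit vector $y$. Then $y\cdot J$ is the mean of $2^m$ independent copies of $Z=(y\cdot a)\operatorname{sgn}D$, and $\mathbb EZ=y\cdot I$. Symmetrization and convexity give
$$
\mathbb Ee^{\tau(Z-\mathbb EZ)}\le\mathbb E\cosh(2\tau Z)=\mathbb E\cosh(2\tau\,y\cdot a)\le e^{2\tau^2}.
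$$
Hence $y\cdot(J-I)>\varepsilon_0/2$ has probability at most $\exp(-2^m\varepsilon_0^2/32)\le(60S)^{-N}$. The unit sphere has a $\frac12$-net of at most $5^N$ points, and $|J-I|$ is at most twice the maximum of $y\cdot(J-I)$ over the net. A union bound leaves a failure probability of at most $3^{-N}$.

Next, $\mathbb Ee^{\tau D}\le e^{\tau^2Q/2}$ implies $\mathbb Ee^{D^2/4Q}\le\sqrt2$. For one selection, the second inequality therefore fails with probability at most $(\sqrt2e^{-3/2})^{2^m}\le(60S)^{-N}$. Another union bound completes the proof. ∎

With random histories we assume from now on that $\alpha\ge\ln(60S)$ and that the tables satisfy Eq. (3). In the coin-toss game $\varepsilon_0=0$, and the conditional mean of $D^2$ is $Q$. We set
$$
\varepsilon=2\varepsilon_0+2\sqrt{N/T}.
$$

**Theorem 1.** *On every substrate there are numbers $e_i\ge0$ with $|e|\le\varepsilon$ such that*
$$
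\langle I_i\rangle\le\kappa+e_i\qquad\text{for all }i. \tag{4}
$$

The main term does not depend on the degree of $i$. On a scale-free substrate it is of order $N^{-1/2}$, the impact of a single player in the game without links. The proof uses a quadratic Lyapunov function, in the spirit of stability arguments for load balancing on overlapping neighborhoods [13].

*Proof.* Let $y_i(t)=(-u_i(t)-\kappa t)_+$. A leader has at least as many points as her follower, so $y_{\ell(j)}\le y_j$. By Lemma 1,
$$
\sum_iy_iI_i\le\kappa\sum_iy_in_i=\kappa\sum_jy_{\ell(j)}\le\kappa\sum_jy_j .
$$
Apply $(x+h)_+^2\le x_+^2+2x_+h+h^2$ with $h=\xi_i-\kappa$, for which $h^2\le4$. Together with Eq. (3), this gives
$$
\mathbb E\big[\,|y(t+1)|^2\,\big|\,\text{past}\big]\le|y(t)|^2+2\varepsilon_0|y(t)|+4N .
$$
Thus $Y_t=(\mathbb E|y(t)|^2)^{1/2}$ obeys $Y_{t+1}^2\le(Y_t+\varepsilon_0)^2+4N$. By induction, $Y_t\le\varepsilon_0t+2\sqrt{Nt}$. Equation (1) gives
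$$
T\langle J_i\rangle=-\mathbb Eu_i(T)\le\kappa T+\mathbb Ey_i(T).
$$
The claim follows with $e_i=\mathbb Ey_i(T)/T+|\langle I_i-J_i\rangle|$. ∎

Since $0\le n_iI_i\le\delta_iI_i$, every fixed set $H$ of players satisfies
$$
\Big\langle\sum_{i\in H}n_iI_i\Big\rangle\le\kappa\sum_{i\in H}\delta_i+\varepsilon\sqrt M. \tag{5}
$$

We now turn to the volatility. Label the players so that $\delta_1\le\dots\le\delta_N$, and let $M_r=\sum_{i\le r}\delta_i^2$.

**Theorem 2.** *On every substrate,*
$$
\frac{\langle|D|\rangle}{\sqrt6}\le\langle\sqrt Q\rangle\le\sqrt2\Big(\kappa\sum_i\delta_i+\varepsilon\sqrt M\Big),\qquad
\sigma^2\le6\kappa\sum_i\delta_i\sqrt{M_i}+6\varepsilon M. \tag{6}
$$
*On a scale-free substrate, $\langle|D|\rangle\lesssim\sqrt N+\varepsilon\sqrt M$ for all $\gamma>2$, and $\sigma^2\lesssim N+\varepsilon M$ for $\gamma>7/3$.*

*Proof.* For fair signs, $\mathbb E|D|\ge\sqrt{Q/2}$ by the Khinchin inequality [14]. With $Y=\sum_{i<r}n_ia_i$, we obtain
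$$
\sum_{i\ge r}n_iI_i=\mathbb E|D|-\mathbb E[Y\operatorname{sgn}D]\ge\sqrt{Q/2}-\sqrt{M_{r-1}}. \tag{7}
$$
The case $r=1$, with Eqs. (3) and (5), proves the first part of Eq. (6).

The left side of Eq. (7) is nonnegative. It therefore bounds $(\sqrt{Q/2}-x)_+$ for $\sqrt{M_{r-1}}\le x<\sqrt{M_r}$. Since $Q\le M$,
$$
Q=4\int_0^{\sqrt M}\big(\sqrt{Q/2}-x\big)_+dx\le4\sum_i\sqrt{M_i}\,n_iI_i .
$$
Now use $\sigma^2\le\frac32\langle Q\rangle$, Eq. (4) and the Cauchy–Schwarz inequality. This proves the second part.

Under Eq. (2) we have $\kappa\lesssim N^{-1/2}$ and $M_i\le B(\delta_i)\lesssim Nb(\delta_i)$. Finally, $\sum_i\delta_i\sqrt{b(\delta_i)}\lesssim N$ for $\gamma\ge3$, and also for $\gamma<3$ if $(5-\gamma)/2<\gamma-1$, that is, if $\gamma>7/3$. ∎

In the coin-toss game $\sigma^2=\langle Q\rangle/4\ge N/4$, so at long times $\sigma^2$ is exactly of order $N$. Independent points would make $\sigma^2/N$ grow like $M/N$, which diverges for a power-law degree distribution with $\gamma\le3$. The memory required is modest. At the BA exponent $M\lesssim N\ln N$, and $\sigma^2=O(N)$ as soon as $\alpha\ge\ln^2N$ and $T\ge N\ln^2N$, with $S$ fixed.

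## IV. Structures of the follower networks

### A. Random substrates

Let $G$ be an ER graph with link probability $p$. Put $z=Np$ and $\lambda=-\ln(1-p)$. For an assignment of points, let $g$ be the size of the largest group of tied players that reaches into the top $(\ln z)/\lambda$ places. If all players break ties by a common order, which may change in every round, we can take $g=1$.

**Theorem 3.** *For large $z$, the following holds with probability at least $1-\exp(-p^{-1}\ln^2z)$ over $G$. For all assignments of points and all $k\le z$,*
$$
\big|\lambda L_k-\ln(z/k)\big|\le6\beta\qquad\text{whenever}\quad
\beta=\max\Big\{3\Big(\frac{\ln^2z}{k}\Big)^{1/4},\ \lambda g\Big\}\le\frac1{10}. \tag{8}
$$

For $pg\to0$, this is the cumulative form of a density $1/(pk)$ with a cutoff at $k=z$. It gives the exponent, the amplitude independent of $N$, and the cutoff seen in Refs. [4–6]. Because all assignments are covered at once, it applies to every round of the game, whatever the memory, the strategies or the scoring rule.

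*Proof.* Let $R(U)$ be the number of players outside $\mathcal N(U)$, and write $x=\lambda|U|$. Then $R(U)$ is binomial with parameters $N-|U|$ and $e^{-x}$.

For large $z$ there are at most $\exp(p^{-1}\ln^2z)$ sets with $x\le\ln z$. For each of them the mean of $R(U)$ is at least $ze^{-x}/2p$. By the Chernoff bound, a relative deviation of $4\ln z/\sqrt{ze^{-x}}\le1$ has probability at most $2\exp(-\frac83p^{-1}\ln^2z)$. Also $|U|/N\le(\ln z)/z$. With the stated probability, all these sets therefore satisfy
$$
\Big|\frac{R(U)}{Ne^{-x}}-1\Big|\le\frac{5\ln z}{\sqrt{ze^{-x}}},
$$
provided that the right side is at most $1$. The rest of the proof is deterministic.

Put $x_k=\ln(z/k)$, so that $Ne^{-x_k}=k/p$. For all sets with $x\le x_k+1$, the relative error above is at most $\beta^2$. Choose an integer $q$ with $\beta\le\lambda q\le2\beta$, and write $y=\lambda q$. Then $y(1-\beta/2)\le pq\le y$.

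Call $U$ a top set if it consists of all players above some level of points. Every player in $\mathcal N(U)$ then follows a member of $U$. In the range that we use, $\lambda|U|$ increases by at most $\beta$ from one top set to the next.

*Upper bound.* Take a top set with $x_k+3\beta\le\lambda|U|\le x_k+4\beta$. Suppose that a set $U'$ of $q$ players outside $U$ have at least $k$ followers each. These followers lie in $\mathcal N(U')\setminus\mathcal N(U)$, so
$$
kq\le R(U)-R(U\cup U')\le\frac kpe^{-3\beta}(1-e^{-y}+2\beta^2)\le\frac kpe^{-3\beta}y(1+2\beta).
$$
This forces $1-\beta/2\le e^{-3\beta}(1+2\beta)\le e^{-\beta}$, which is false. Hence $\lambda L_k\le\lambda(|U|+q)\le x_k+6\beta$.

*Lower bound.* We may assume $x_k>6\beta$. Take a top set with $x_k-4\beta\le\lambda|U|\le x_k-3\beta$. Suppose that a set $U'$ of $q$ of its members have fewer than $k$ followers each. Every player in $\mathcal N(U)\setminus\mathcal N(U\setminus U')$ follows a member of $U'$, so
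$$
kq>R(U\setminus U')-R(U)\ge\frac kpe^{3\beta}\big[e^y-1-\beta^2(1+e^y)\big]\ge\frac kpe^{3\beta}y(1-2.3\beta).
$$
This forces $e^{3\beta}(1-2.3\beta)<1$, which is false for $\beta\le1/10$. Hence $\lambda L_k\ge\lambda(|U|-q)\ge x_k-6\beta$. ∎

The scale $\ln^2z$ cannot be lowered. For $p\to0$ with $p\gg N^{-1/2}\ln^2N$, Glebov, Liebenau and Szabó [15] proved that $\lambda\Gamma=\ln(z/\ln^2z)+o(1)$ with high probability. If a minimum dominating set is ranked first, then $L_k\le\Gamma$ for all $k\ge1$. For this ranking, $\lambda L_k$ falls short of $\ln(z/k)$ by a diverging amount when $k\ll\ln^2z$.

### B. Scale-free substrates

On a heterogeneous substrate the ranking matters, and we return to the dynamics of Sec. III.

**Theorem 4.** *On every substrate and for every $k\ge1$,*
$$
\Big\langle\frac{L_{6k}}{\sqrt{\min\{Q,B(k)\}}}\Big\rangle\le\frac8{k^2}\big[\kappa W(k)+\varepsilon\sqrt M\big]. \tag{9}
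$$

*Proof.* Fix a round with $r=L_{6k}\ge1$. Let $H=\{i:\delta_i>k\}$, $X=\sum_{i\in H}n_ia_i$ and $Y=D-X$, with fair signs. The weights in $Y$ are at most $k$. Both its variance $s^2$ and $k^2r$ are at most $\min\{Q,B(k)\}$. Since $Y$ is symmetric and $X+Y$ is odd,
$$
\sum_{i\in H}n_iI_i=\mathbb E[X\operatorname{sgn}(X+Y)]=\mathbb E\big[|X|;\,|Y|<|X|\big].
$$

Put $x=3k\sqrt r$. We have $\mathbb EX^2\ge4x^2$ and $\mathbb EX^4\le3(\mathbb EX^2)^2$. The Paley–Zygmund inequality gives $\Pr(|X|\ge x)\ge3/16$.

We also have $\Pr(|Y|<x)\ge\frac14\min(1,x/s)$. For $x\ge1.2s$ this follows from Chebyshev's inequality. For $x<1.2s$ we use the Berry–Esseen theorem [16], by which the distribution function of $Y/s$ is within $0.56k/s$ of the normal one. As $k\le x/3$,
$$
\Pr(|Y|<x)\ge\operatorname{erf}\Big(\frac x{s\sqrt2}\Big)-1.12\frac ks\ge(0.64-0.38)\frac xs .
$$

Since $X$ and $Y$ are independent, these estimates give
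$$
\sum_{i\in H}n_iI_i\ge\frac9{64}\,\frac{k^2r}{\sqrt{\min\{Q,B(k)\}}}.
$$
Averaging and using Eq. (5) proves Eq. (9). ∎

Now assume Eq. (2) and $\varepsilon\sqrt{M/N}\le k^{2-\gamma}$. For fixed $k$ and $S$, the latter holds when $\alpha\gg M/N$ and $T\gg M$. In the coin-toss game it holds for all $k$ as $T\to\infty$. Equation (9) gives
$$
\frac{\langle L_{6k}\rangle}N\lesssim
\begin{cases}
k^{-\gamma},&\gamma>3,\\
k^{-3}\sqrt{\ln2k},&\gamma=3,\\
k^{-3(\gamma-1)/2},&2<\gamma<3.
\end{cases} \tag{10}
$$
In every case this decays faster than the cumulative degree distribution $k^{1-\gamma}$, which independent points would reproduce.

The loss for $\gamma\le3$ comes only from rounds with large $Q$. By Eq. (6) and Markov's inequality, $Q\le\Lambda^2N$ in all but a fraction $O(1/\Lambda)$ of the rounds. For these rounds, Eq. (9) gives
$$
\big\langle L_{6k}\,\mathbf 1\{Q\le\Lambda^2N\}\big\rangle\lesssim\Lambda Nk^{-\gamma}\qquad\text{for all }\gamma>2. \tag{11}
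$$
In typical rounds the in-degree exponent is thus at least $\gamma+1$. In particular, a substrate with exponent $3$ yields a follower exponent of at least $4$.

No better exponent follows from the degrees alone. Take disjoint cliques, with of order $N\delta^{-\gamma}$ players in cliques of size $\delta$, and a common tie-breaking order. Each clique has one leader, so $L_k$ is of order $Nk^{-\gamma}$.

### C. The stationary ranking of a community

The game can be solved exactly when the network is a small part of the market. Let $G$ be a fixed connected graph on $N\ge2$ nodes. Add $K$ players without links, with the total $N+K$ odd. For $U\subset G$, write $\partial U=\mathcal N(U)\setminus U$.

**Theorem 5.** *In the coin-toss game, let $K\to\infty$ and $T/K\to\infty$. The frequency of ties in $G$ tends to zero, and the time-averaged law of the ranking of $G$ converges to*
$$
\Pr(v_1\succ v_2\succ\dots\succ v_N)=\frac1{\mathcal Z}\prod_{r=1}^{N-1}\frac1{|\partial\{v_1,\dots,v_r\}|}, \tag{12}
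$$
*where $\mathcal Z$ is the normalization. Under this law every player $h$ has one follower on average, and the following hold.*

*(a) If $G$ is a tree, $h$ has at least $k$ followers other than herself with probability at most $1/k!$.*

*(b) On any $G$ and for any $\Delta\ge1$, at least $k$ of her neighbors of degree at most $\Delta$ follow her with probability at most $2e^{-k/2\Delta}$.*

Exponential laws and products of this type are known for rank-based diffusions [17,18]. Here they arise as a limit of the game, with a drift set by the neighborhoods.

*Proof.* Let $\theta=\sqrt{2/\pi K}$. In the proof of Lemma 1, $Y$ is now a $K$-step simple random walk plus an independent bounded term. The local limit theorem gives $I_i=\theta[n_i+o(1)]$ for $i\in G$, uniformly in $n$. Moreover $\xi_i\xi_j=a_ia_j$, so the second-moment matrix of $\xi$ is the identity.

Let $x$ be the projection of $2\theta(u_i)_{i\in G}$ onto the hyperplane $\sum_ix_i=0$, and define
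$$
V(x)=\sum_{j\in G}\Big(\max_{i\in\mathcal N_j}x_i-x_j\Big).
$$
We have $x\cdot(n-\mathbf 1)=V(x)$, and $\nabla V=n-\mathbf 1$ away from ties. Since $G$ is connected, $V(x)\ge c|x|$ on the hyperplane for some $c>0$.

The expected increment of $|x|^2/2$ in one round is $2\theta^2[N-1-V(x)+o(1)|x|]$. Summing over the rounds shows that $\langle|x|\rangle$ stays bounded. The time-averaged laws of $(x,n)$ are therefore tight.

For a smooth, compactly supported $f$ on the hyperplane, the expected increment is
$$
2\theta^2\big[\nabla^2f-(n-\mathbf 1)\cdot\nabla f+o(1)\big].
$$
These increments telescope, and $\theta^2T\to\infty$. Hence the $x$-marginal $\nu$ of any limit point satisfies
$$
\int(\nabla^2f-w\cdot\nabla f)\,d\nu=0,
$$
where $w$ is the conditional mean of $n-\mathbf 1$ given $x$. This field is bounded and equals $\nabla V$ away from ties.

We use a theorem of Bogachev and Röckner [19]. If a probability measure $\nu$ satisfies this equation with $w\in L^2(\nu)$, then it has a weakly differentiable density $\rho$. Furthermore, $\nabla\rho/\rho$ is the orthogonal projection of $-w$ onto the closure in $L^2(\nu)$ of the gradients of test functions.

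Ties thus have measure zero, and $w=\nabla V$ almost everywhere. Because $V$ is Lipschitz, smoothing and truncation show that $\nabla V$ lies in that closure. So $\nabla\rho=-\rho\nabla V$, and $\rho\propto e^{-V}$.

For a given ranking, use the gaps $x_{v_r}-x_{v_{r+1}}$ as coordinates. The Jacobian does not depend on the ranking. The $r$th gap enters the $j$th term of $V$ exactly when $j\in\partial\{v_1,\dots,v_r\}$. Integrating $e^{-V}$ over the gaps gives Eq. (12).

*Proof of (a).* Fix a neighbor $j$ of $h$, and shift the points of the whole branch that starts at $j$ by $\tau$. Only the terms of $j$ and $h$ in $V$ change. Up to a constant, their sum is $(\tau_1-\tau)_++(\tau-\tau_2)_+$, where
$$
\tau_1=x_h-\max_{i\in\mathcal N_j\setminus\{h\}}x_i\ \le\ \tau_2=\max_{i\in\mathcal N_h\setminus\{j\}}x_i-x_j .
$$
Player $j$ follows $h$ for $\tau<\tau_1$, and $h$ follows $j$ for $\tau>\tau_2$. These two half-lines have equal weight. The shift does not affect whom the other neighbors of $h$ follow. For distinct neighbors $j_1,\dots,j_{r-1},j$ we therefore have
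$$
\Pr(j_1,\dots,j_{r-1},j\text{ follow }h)=\Pr(j_1,\dots,j_{r-1}\text{ follow }h,\text{ and }h\text{ follows }j).
$$
Sum over $j$, recalling that $h$ has only one leader, and then over $j_1,\dots,j_{r-1}$. This shows that the $r$th factorial moment of the number of other followers is at most the $(r-1)$th. All of them are thus at most $1$, and Markov's inequality gives (a).

*Proof of (b).* Let $j_1,\dots,j_r$ be neighbors of $h$ of degree at most $\Delta$, with repetitions allowed. Let $\mathcal A$ be the event that they all follow $h$. The set $U=\{h\}\cup\mathcal N(\{j_1,\dots,j_r\})$ has at most $1+r\Delta$ members.

A common shift of the points in $U$ preserves $\mathcal A$ and changes $V$ at the rate $\sum_{i\in U}(n_i-1)$. Integrating the derivative of $e^{-V}$ along this shift gives
$$
\mathbb E\Big[\sum_{i\in U}n_i;\,\mathcal A\Big]=|U|\Pr(\mathcal A).
$$
The case $r=0$ gives $\mathbb En_h=1$. Let $\tilde n\le n_h$ be the number of followers counted in (b). Summing over $j_1,\dots,j_r$ gives $\mathbb E\tilde n^{r+1}\le(1+r\Delta)\mathbb E\tilde n^r$. The binomial series then yields $\mathbb Ee^{\tilde n/2\Delta}\le2^{1/\Delta}\le2$, which implies (b). ∎

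Part (a) applies to BA trees, however large their hubs are. It is sharp up to a constant factor: on a star, Eq. (12) makes the number of leaves following the center a truncated Poisson variable with parameter one. Part (b) shows that on any connected substrate the low-degree neighbors of a hub contribute only an exponential tail. With independent points, these same neighbors produce a power law.

## V. Discussion and conclusions

We have shown that the heavy tails observed in follower networks have two different origins. On ER substrates, the $1/k$ law is a property of the graph. Apart from large ties, no learning rule can alter it in the range $\ln^2z\ll k\le z$.

On scale-free substrates, the tail depends on the ranking, and the game works against it. A hub that attracts many followers loses points until her average impact is of the same order as that of an unlinked player. This raises the in-degree exponent by at least one in typical rounds and keeps the fluctuations of the attendance of order $\sqrt N$. It is consistent with the low scores of hubs and the narrowing with memory reported by Lee and Jeong [5].

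The results have limits. Theorems 1, 2 and 4 require large memory, so they do not describe the volatility at small $m$, and their scale-free consequences exclude $\gamma=2$. They also rely on points that count recommendations. If points count victories, a majority of leaves trailing the center of a star lose every round and follow her forever. The constants in all the bounds are far from optimal.

Two questions remain open. One is whether Eq. (12) still describes the local statistics of a large network that forms the entire market. The other is whether the bound $\gamma+1$ improves to a faster-than-power decay on BA networks with loops, as Theorem 5 suggests.
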